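\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\title[Non-Commutative Pseudo-Positivity by Matching Brackets]{Rank Two Non-Commutative Pseudo-Positivity\\ by Matching Brackets}
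\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short, self-contained proof of Rupel's theorem that iterating the generalized Kontsevich automorphisms produces pseudo-positive non-commutative Laurent polynomials.
  We read the letters $Y$ and $Y^{-1}$ of a monomial as opening and closing parentheses.
  Compatibility of a grading on a Dyck path then becomes one inequality for each matched pair, and a mutation moves a power of $X$ from one end of each pair to the other.
  The argument treats exchange polynomials of all degrees at once and also recovers Rupel's combinatorial formula.
\end{abstract}
\maketitle

\setcounter{section}{1}

Let $\KK=\kk(X,Y)$ be the free skew-field on two generators over a field $\kk$ of characteristic zero.
Each nonzero $P\in\kk[z]$ determines a $\kk$-linear automorphism of $\KK$,
\[F_P:\begin{cases} X\mapsto XYX^{-1}\\ Y\mapsto P(Y)X^{-1},\end{cases}\]
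and direct substitution shows that $F_P$ fixes the commutator $Q:=XYX^{-1}Y^{-1}$.

Choose monic polynomials $P_1,P_2\in\kk[z]$ with constant term $1$, of any degrees $d_1,d_2\ge0$.
Extend them to a $4$-periodic sequence $P_k(z)=\sum_{j=0}^{d_k}p_{k,j}z^j$, $k\in\ZZ$, by the rule $P_{k+2}(z)=z^{d_k}P_k(z^{-1})$.
Let $\AA_+\subset\kk$ be the semiring generated by the coefficients $p_{k,j}$.
An element of $\KK$ is a \emph{pseudo-positive Laurent polynomial} if it lies in $\AA_+\langle X^{\pm1},Y^{\pm1}\rangle$, the set of finite $\AA_+$-linear combinations of words in $X^{\pm1},Y^{\pm1}$.
Our purpose is to give a new proof of the following result of Rupel \cite{rupel}.

\begin{maintheorem}
  For every $m\ge0$, both
  \[X_m:=F_{P_1}F_{P_2}\cdots F_{P_m}(X)\quad\text{and}\quad Y_m:=F_{P_1}F_{P_2}\cdots F_{P_m}(Y)\]
  belong to $\AA_+\langle X^{\pm1},Y^{\pm1}\rangle$.
\end{maintheorem}

For binomials $P_k=1+z^{d_k}$ this was conjectured by Kontsevich, see \cite{kontsevich}.
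In that case Berenstein and Retakh \cite{berenstein-retakh} found a short proof of the Laurent property.
Positivity is due to Di Francesco and Kedem \cite{difrancesco-kedem} for $d_1d_2=4$, to Lee and Schiffler \cite{lee-schiffler} for $d_1=d_2$, and to Rupel \cite{rupel-binomial} in general.
Beyond binomials, Usnich \cite{usnich} obtained the Laurent property when all the $P_k$ coincide.
Rupel \cite{rupel} proved the full statement by writing $Y_m$ as a sum over the compatible gradings of \cite{rupel-greedy}, which extend the compatible pairs of Lee, Li, and Zelevinsky \cite{lee-li-zelevinsky}.
More recently, Burcroff \cite{burcroff} related compatible pairs bijectively to the model of Lee and Schiffler, and Burcroff, Lee, and Mou \cite{burcroff-lee-mou} proved positivity for commutative generalized cluster algebras of any rank.

We use Rupel's model, phrased in terms of words.
For $\bfa=(a_1,a_2)\in\ZZ_{\ge0}^2$, the \emph{maximal Dyck path} $D_\bfa$ is the highest lattice path from $(0,0)$ to $\bfa$, made of unit horizontal edges $h$ and unit vertical edges $v$, that stays weakly below the segment joining its endpoints.
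A \emph{grading} $\omega$ gives each horizontal edge a label in $[0,d_1]$ and each vertical edge a label in $[0,d_2]$.
An edge $e$ then carries a word and a coefficient:
\[\big(w_\omega(e),\,p_\omega(e)\big):=\begin{cases}
  \big(X^{-1}Y^{\omega(e)},\,p_{1,\omega(e)}\big) & \text{if $e$ is horizontal;}\\
  \big(X^{\omega(e)}Y^{-1},\,p_{0,\omega(e)}\big) & \text{if $e$ is vertical.}
\end{cases}\]
For a subpath $C$, let $w_\omega(C)$ be the concatenation of the words of its edges, in order.
Let $p_\omega$ be the product of the coefficients of all edges of $D_\bfa$.

\begin{definition}
  \label{def:compatible}
  A subpath $C$ with at least two edges is an \emph{obstruction} for $\omega$ if
  \[\deg_Y w_\omega(C_1)>0\quad\text{and}\quad\deg_X w_\omega(C_2)>0\]
  for every splitting $C=C_1C_2$ into nonempty subpaths.
  A grading with no obstruction is \emph{compatible}.
  Summing over the compatible gradings of $D_\bfa$, we set
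  \[Y_\bfa:=\sum_\omega p_\omega\,X\,w_\omega(D_\bfa)\,X^{-1}\ \in\ \AA_+\langle X^{\pm1},Y^{\pm1}\rangle.\]
\end{definition}

\begin{remark}
  The definition in \cite{rupel} asks that every subpath from a horizontal edge to a vertical edge have a nonempty proper initial part of $Y$-degree $0$ or a nonempty proper terminal part of $X$-degree $0$.
  These degrees start out nonnegative and drop by at most $1$ when an edge is added, so they avoid $0$ exactly when they stay positive.
  The two definitions therefore agree, and $Y_\bfa$ is the element called $Y_{D_\bfa}$ there.
\end{remark}

We use a prime to mark an object built from the pair $(P_0,P_1)$ in place of $(P_1,P_2)$.
Thus $P'_k=P_{k-1}$ and $(d'_1,d'_2)=(d_2,d_1)$.
Put
\[q(\bfa):=d_1a_1^2-d_1d_2a_1a_2+d_2a_2^2\quad\text{and}\quad\bfa^*:=(d_1a_1-a_2,\,a_1),\]
so that $q'(\bfa^*)=q(\bfa)$.
The Main Theorem will follow from a rule for a single mutation.

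\begin{theorem}
  \label{th:mutation}
  If $a_1\ge1$, $0\le a_2\le d_1a_1$, and $q(\bfa)\ge0$, then $F_{P_0}(Y_\bfa)=Y'_{\bfa^*}$.
\end{theorem}

\begin{example}
  Let $d_1=d_2=2$ and $\bfa=\bfa^*=(1,1)$.
  A grading of $D_\bfa=hv$ is compatible when at least one label is zero, so $Y_\bfa=\big(p_{1,1}Y+Y^2+P_0(X)\big)Y^{-1}X^{-1}$.
  Since $F_{P_0}$ sends $P_0(X)Y^{-1}$ to $X$, we find
  \[F_{P_0}(Y_\bfa)=\big(p_{1,1}+P_0(Y)X^{-1}+X\big)XY^{-1}X^{-1}=\big(p_{1,1}X+X^2+P_0(Y)\big)Y^{-1}X^{-1}=Y'_{\bfa^*}.\]
\end{example}

The plan for proving such a rule comes from \cite[Section 3]{lee-li-zelevinsky} and \cite{rupel-greedy,rupel}: fix the horizontal labels, replace them by their complements, and transport the vertical labels to the new path.
Our brackets refine the local shadows of those papers, and moving a label across a bracket plays the role of their bijection between remote shadows.
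The insight that minimal failures of compatibility must collapse in the free group is also in \cite[Section 4]{rupel}.
There it is reached through the recursive structure of the paths and a classification of the piecewise compatible gradings that are not compatible, with separate cases for small $d_1,d_2$.
What is new here is the bracket criterion of Lemma~\ref{le:brackets} and the direct count in Lemma~\ref{le:collapse}, which together make that analysis unnecessary.
We assume no result from the papers above, not even the Laurent property.

Section~\ref{sec:dyck} records the elementary facts we need about maximal Dyck paths.
Section~\ref{sec:gradings} proves the two lemmas just mentioned.
In Section~\ref{sec:proof} we deduce Theorem~\ref{th:mutation}, the Main Theorem, and Rupel's formula for $Y_m$.

\subsection*{Notation}
\begin{itemize}
  \item We write $[0,d]=\{0,1,\ldots,d\}$. Products $\prod_i$ are taken from left to right as $i$ increases.
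  \item A \emph{word} is a string in the four letters $X,X^{-1},Y,Y^{-1}$.
    No cancellation is performed until the word is evaluated in $\KK$.
    A \emph{factor} is a block of consecutive letters, and $\deg_X,\deg_Y$ denote exponent sums.
  \item The \emph{mirror image} of a word is obtained by reading it backwards and exchanging $Y$ with $Y^{-1}$.
  \item We write $\sigma$ for the substitution $X\mapsto Y^{-1}$, $Y\mapsto X$, both on words and as an automorphism of $\KK$.
\end{itemize}

\section{Maximal Dyck Paths}
\label{sec:dyck}

Let $\bfa\in\ZZ_{\ge0}^2$ with $a_1\ge1$.
Put $n=a_1$, $s=a_2/a_1$, and $\ell_i=\lfloor is\rfloor-\lfloor(i-1)s\rfloor$ for $1\le i\le n$.
Part (b) below is the classical balance property of Christoffel words, see \cite{blrs}.

\begin{lemma}\mbox{}
  \label{le:dyck}
  \begin{enumeratea}
    \item We have $D_\bfa=hv^{\ell_1}\cdots hv^{\ell_n}$.
      If $a_2\le d_1a_1$, then all $\ell_i\le d_1$ and $D_{\bfa^*}=h^{d_1-\ell_1}v\cdots h^{d_1-\ell_n}v$.
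    \item The sum of any $k$ consecutive $\ell_i$ differs from $ks$ by less than $1$.
  \end{enumeratea}
\end{lemma}
\begin{proof}
  The highest point of $D_\bfa$ with abscissa $i$ has height $\lfloor is\rfloor$.
  The $i$-th vertical edge of $D_{\bfa^*}$ has abscissa $\lceil i(d_1-s)\rceil=id_1-\lfloor is\rfloor$.
  This gives (a), and the sum in (b) telescopes.
\end{proof}

We will use balance in the following form.

\begin{definition}
  \label{def:balanced}
  A \emph{skeleton} is a word in the letters $X^{-1},Y,Y^{-1}$.
  It is \emph{balanced} if no $Y$ is adjacent to a $Y^{-1}$ and there are real numbers $s,t\ge0$ with $s+t\ge d_2st$ such that, for all $k\ge0$, every factor with exactly $k$ letters $X^{-1}$ has
  \[\text{fewer than $(k+1)s+1$ letters $Y^{-1}$}\quad\text{and}\quad\text{fewer than $(k+1)t+1$ letters $Y$.}\]
\end{definition}

Factors of a balanced skeleton are balanced.
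So is its mirror image, with $s$ and $t$ exchanged.
For $\bfb=(b_1,\ldots,b_n)\in[0,d_1]^n$, define
\[S_\bfb:=Y^{b_1-\ell_1}X^{-1}Y^{b_2-\ell_2}X^{-1}\cdots X^{-1}Y^{b_n-\ell_n}\quad\text{and}\quad p_\bfb:=p_{1,b_1}\cdots p_{1,b_n}.\]

\begin{corollary}
  \label{cor:balanced}
  If $a_2\le d_1a_1$ and $q(\bfa)\ge0$, then every $S_\bfb$ is balanced.
\end{corollary}
\begin{proof}
  Take $s=a_2/a_1$ and $t=d_1-s$, so that $s+t-d_2st=q(\bfa)/a_1^2\ge0$.
  The block $Y^{b_i-\ell_i}$ has at most $\ell_i$ letters $Y^{-1}$ and at most $d_1-\ell_i$ letters $Y$.
  A factor with $k$ letters $X^{-1}$ takes its other letters from $k+1$ consecutive blocks, so Lemma~\ref{le:dyck}(b) gives both bounds.
\end{proof}

\section{Combinatorics of Compatible Gradings}
\label{sec:gradings}

\subsection{Brackets}
In any word, read $Y$ as an opening parenthesis and $Y^{-1}$ as a closing one, and match them in the usual way, possibly leaving some unmatched.
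A \emph{bracket} is a factor running from a letter $Y$ to its partner $Y^{-1}$.
Equivalently, it is a factor of $Y$-degree $0$ that begins with $Y$ and whose nonempty proper prefixes have positive $Y$-degree.
In particular, being a bracket does not depend on the surrounding word.
Two brackets are nested or disjoint, and each letter $Y^{\pm1}$ of a bracket has its partner in that bracket.
Call a word \emph{admissible} if all its brackets have $X$-degree at most $0$.

\begin{lemma}
  \label{le:brackets}
  For any grading $\omega$ of a lattice path $D$, the following are equivalent:
  \begin{enumeratea}
    \item $\omega$ is compatible;
    \item $w_\omega(D)$ is admissible;
    \item $\sigma(w_\omega(D))$ is admissible.
  \end{enumeratea}
\end{lemma}
\begin{proof}
  Write $w=w_\omega$. The upper bounds on the labels will play no role.

  Suppose $C$ is an obstruction.
  Its last edge has positive $X$-degree and so is vertical.
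  Hence $w(C)$ ends in $Y^{-1}$ and $\deg_Yw(C)\ge0$.
  The shortest nonempty suffix of $w(C)$ with nonnegative $Y$-degree is then a bracket.
  It begins in the word of a horizontal edge, after the letter $X^{-1}$.
  Its $X$-degree is therefore $\deg_Xw(C_2)>0$, where $C_2$ is the part of $C$ after that edge.
  Thus (b) implies (a).

  Conversely, suppose some bracket has positive $X$-degree and let $B$ be a shortest one.
  There is a subpath $C$, with at least two edges, such that $w(C)=X^{-1}Y^jB$ for some $j\ge0$.
  A splitting $C=C_1C_2$ gives $B=Uw(C_2)$ with $U$ a nonempty proper prefix, so $\deg_Yw(C_1)=j+\deg_YU>0$.
  Each letter $X$ of $U$ lies in a factor $X^cY^{-1}$ of $U$, and hence in the bracket closed by this $Y^{-1}$, which is contained in $U$.
  So $U$ is a concatenation of brackets shorter than $B$ and of letters other than $X$.
  It follows that $\deg_XU\le0$ and $\deg_Xw(C_2)>0$.
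  Thus $C$ is an obstruction, and (a) implies (b).

  Finally, reverse $D$ and exchange horizontal with vertical edges, keeping the labels.
  The word of the new path is $w(D)$ read backwards with $X$ and $Y$ exchanged, so obstructions correspond to obstructions.
  This word is the mirror image of $\sigma(w(D))$, and taking mirror images preserves brackets and their $X$-degrees.
  The equivalence of (a) and (b) for the new path is therefore the equivalence of (a) and (c) for $D$.
\end{proof}

\subsection{Fillings}
A \emph{right filling} of a skeleton $S$ replaces each letter $Y^{-1}$ by a word $X^cY^{-1}$.
A \emph{left filling} replaces each letter $Y$ by a word $YX^c$.
In both cases a label $c\in[0,d_2]$ is chosen separately for each replaced letter, and the \emph{weight} of the filling is the product of the corresponding coefficients $p_{0,c}$.
Filling does not change which letters are matched.
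Let $R(S)\in\KK$ be the weighted sum of the admissible right fillings of $S$, and $L(S)\in\KK$ the weighted sum of the admissible left fillings.

\begin{lemma}\mbox{}
  \label{le:rules}
  \begin{enumeratea}
    \item If no bracket of $S_1S_2$ meets both $S_1$ and $S_2$, then $R(S_1S_2)=R(S_1)R(S_2)$ and $L(S_1S_2)=L(S_1)L(S_2)$.
    \item Deleting a factor $YY^{-1}$ from $S$ changes neither $R(S)$ nor $L(S)$.
  \end{enumeratea}
\end{lemma}
\begin{proof}
  In (a), admissibility is a separate condition on each of the two factors.
  In (b), the bracket $YY^{-1}$ is filled as $YX^cY^{-1}$, so admissibility forces $c=0$, with weight $p_{0,0}=1$.
  Deleting it affects neither the other matched pairs nor their $X$-degrees.
\end{proof}

Now suppose the skeleton $S$ is itself a bracket, so that all its letters $Y^{\pm1}$ are matched.
A \emph{labeling} $c$ of $S$ assigns an element of $[0,d_2]$ to each bracket of $S$.
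It determines a right filling and a left filling of equal weight, and each filling arises from exactly one labeling.
A bracket $B$ has the same $X$-degree in these two fillings, namely
\[\deg_cB:=\sum_{\text{brackets }B_1\subseteq B}c(B_1)\ -\ \#\{\text{letters $X^{-1}$ in $B$}\}.\]
We call the brackets other than $S$ itself \emph{inner}.

\begin{example}
  For $(d_1,d_2)=(3,2)$, $\bfa=(5,3)$, and $\bfb=(3,0,0,0,0)$, we have
  \[S_\bfb=YYYX^{-1}Y^{-1}X^{-1}X^{-1}Y^{-1}X^{-1}Y^{-1}.\]
  With labels $c_1,c_2,c_3\in[0,2]$, listed from the inside out, the three brackets have degrees $c_1-1$, $c_1+c_2-3$, and $c_1+c_2+c_3-4$.
  The only labeling for which the outer bracket alone has positive degree is $(1,2,2)$.
  Both inner degrees are then $0$, and both fillings equal $YXY^{-1}$ in $\KK$.
\end{example}

The next lemma shows that this always happens.
It is the only step that uses balance.

\begin{lemma}
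  \label{le:collapse}
  Let $S$ be a balanced skeleton which is a bracket.
  Let $c$ be a labeling such that $\deg_cS>0$ and $\deg_cB\le0$ for all inner brackets $B$.
  Then both fillings determined by $c$ are equal in $\KK$ to $YX^{\deg_cS}Y^{-1}$.
\end{lemma}
\begin{proof}
  Let $s,t$ be as in Definition~\ref{def:balanced}.
  For a factor $W$ of $S$, let $\kappa(W)$ count the letters $X^{-1}$ of $W$ that lie in no bracket of $W$.
  We claim that if $Y^{-1}W$ is a factor of $S$ and every $Y$ in $W$ has its partner in $W$, then
  \[\tag{$\dagger$}-\deg_YW<(\kappa(W)+1)s.\]
  If $W$ has no letter $Y$, this is the balance condition for the factor $Y^{-1}W$.
  Otherwise the first $Y$ of $W$ cannot directly follow a $Y^{-1}$, so $W=W_1X^{-1}BW_2$, where $B$ is the bracket opened by this $Y$.
  Both $W_1$ and $W_2$ satisfy the hypothesis of the claim, so by induction on length they satisfy ($\dagger$).
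  Adding the two inequalities gives ($\dagger$) for $W$, because $\kappa(W)=\kappa(W_1)+\kappa(W_2)+1$.

  Now let $B$ be any inner bracket.
  Write $S=UBV$ and $r=\deg_YU=-\deg_YV\ge1$.
  The claim applies to $V$ and, in the mirror image of $S$, to the mirror image of $U$.
  It gives $r<(\kappa(V)+1)s$ and $r<(\kappa(U)+1)t$.
  In particular $s,t>0$, and
  \[\kappa(U)+\kappa(V)+2>r\Big(\frac1s+\frac1t\Big)\ge rd_2.\]
  The two ends are integers, so $rd_2-\kappa(U)-\kappa(V)\le1$.

  Remove from $S$ the bracket $B$ and the maximal brackets of $U$ and of $V$.
  What remains consists of $r$ letters $Y$, $r$ letters $Y^{-1}$, and $\kappa(U)+\kappa(V)$ letters $X^{-1}$.
  In the right filling each of these letters $Y^{-1}$ brings at most $d_2$ letters $X$, while the brackets of $U$ and $V$ have degree at most $0$.
  Hence
  \[1\le\deg_cS\le\deg_cB+rd_2-\kappa(U)-\kappa(V)\le\deg_cB+1.\]
  So every inner bracket has degree exactly $0$.
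  In either filling, the inner brackets therefore cancel to $1$ one after another, starting from the innermost.
  This leaves $YX^{\deg_cS}Y^{-1}$.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

It is convenient to replace $F_{P_0}$ by the automorphism $\mu(W):=\sigma\big(X^{-1}F_{P_0}(W)X\big)$ of $\KK$, which satisfies
\[\mu(X)=X\quad\text{and}\quad\mu(Y)=YP_0(X).\]

\begin{proposition}
  \label{prop:right to left}
  For every balanced skeleton $S$, we have $\mu(R(S))=L(S)$.
\end{proposition}
\begin{proof}
  Write $P=P_0(X)$ and use induction on the length of $S$, the empty word being trivial.
  A skeleton is the concatenation of its maximal brackets and its remaining letters.
  By Lemma~\ref{le:rules}(a) we may thus assume that $S$ is a single letter or a bracket.
  For the letters $X^{-1}$, $Y$, $Y^{-1}$, the assertion reads
  \[\mu(X^{-1})=X^{-1},\qquad\mu(Y)=YP,\qquad\mu(PY^{-1})=Y^{-1},\]
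  all of which are clear.

  Let $S=YUY^{-1}$ be a bracket, and consider the labelings for which all inner brackets have degree at most $0$.
  The weighted sums of their right and left fillings are $YR(U)PY^{-1}$ and $YPL(U)Y^{-1}$.
  To obtain $R(S)$ and $L(S)$ we must discard the labelings with $\deg_cS>0$.
  By Lemma~\ref{le:collapse}, these contribute the same element $YEY^{-1}$ to both sums, with $E\in\kk[X]$.
  So
  \[R(S)=Y\big(R(U)P-E\big)Y^{-1}\quad\text{and}\quad L(S)=Y\big(PL(U)-E\big)Y^{-1}.\]
  By induction $\mu(R(U))=L(U)$.
  Since $E$ and $P$ commute and are fixed by $\mu$, we conclude that
  \[\mu(R(S))=YP\big(L(U)P-E\big)P^{-1}Y^{-1}=L(S).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mutation}]
  We use the notation of Section~\ref{sec:dyck}.
  By Lemma~\ref{le:dyck}(a), the words of the gradings of $D_\bfa$ with horizontal labels $b_1,\ldots,b_n$ are the right fillings of the skeleton $\prod_iX^{-1}Y^{b_i}Y^{-\ell_i}$.
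  By Lemma~\ref{le:brackets}(b), the compatible gradings correspond to the admissible fillings.
  Lemma~\ref{le:rules} now gives
  \begin{equation}
    \label{eq:right}
    Y_\bfa=\sum_\bfb p_\bfb\,R(S_\bfb)X^{-1}.
  \end{equation}
  This identity holds for all $\bfa\in\ZZ_{\ge0}^2$ with $a_1\ge1$.

  Next consider the gradings of $D_{\bfa^*}$, for the pair $(P_0,P_1)$, with vertical labels $d_1-b_1,\ldots,d_1-b_n$.
  The $i$-th vertical edge has coefficient $p'_{0,d_1-b_i}=p_{1,b_i}$, and $\sigma$ sends its word to $Y^{b_i-d_1}X^{-1}$.
  A horizontal edge with label $c\in[0,d_2]$ has coefficient $p'_{1,c}=p_{0,c}$, and $\sigma$ sends its word to $YX^c$.
  By Lemma~\ref{le:dyck}(a), the images under $\sigma$ of the words of these gradings are the left fillings of $\prod_iY^{d_1-\ell_i}Y^{b_i-d_1}X^{-1}$.
  Lemmas~\ref{le:brackets}(c) and~\ref{le:rules} give
  \begin{equation}
    \label{eq:left}
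    \sigma\big(X^{-1}Y'_{\bfa^*}X\big)=\sum_\bfb p_\bfb\,L(S_\bfb)X^{-1}.
  \end{equation}
  By Corollary~\ref{cor:balanced} and Proposition~\ref{prop:right to left}, $\mu$ carries \eqref{eq:right} to \eqref{eq:left}.
  By the definition of $\mu$, this says that $F_{P_0}(Y_\bfa)=Y'_{\bfa^*}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  Let $\cM\subset\AA_+\langle X^{\pm1},Y^{\pm1}\rangle$ be the multiplicative monoid generated by $Q^{\pm1}$, $X$, $Y$, and the elements $Y_\bfa$ with $\bfa\in\ZZ_{\ge0}^2$ and $q(\bfa)\ge0$.
  We check on generators that $F_{P_0}(\cM)\subset\cM'$.
  Note that $\cM'$ contains $Y'_{(1,0)}$ and $Y'_{(0,1)}$.

  The map $F_{P_0}$ fixes $Q$, sends $X$ to $QY$, and sends $Y$ to $Y'_{(1,0)}$.
  It also sends $Z:=P_0(X)Y^{-1}$ to $X$.
  For a generator $Y_\bfa$ there are three cases.
  \begin{itemize}
    \item If $a_1=0$, then $Y_\bfa=(XZX^{-1})^{a_2}$, whose image is $(XQ^{-1})^{a_2}$.
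    \item If $a_1\ge1$ and $a_2\le d_1a_1$, the image is $Y'_{\bfa^*}$ by Theorem~\ref{th:mutation}, and $q'(\bfa^*)=q(\bfa)\ge0$.
    \item If $a_1\ge1$ and $a_2>d_1a_1$, then all $\ell_i\ge d_1$, so no $S_\bfb$ contains a letter $Y$ and all fillings are admissible.
      Equation~\eqref{eq:right} becomes $Y_\bfa=\prod_iZ^{\ell_i-d_1}P'_0(Z)X^{-1}$, whose image is $\prod_iX^{\ell_i-d_1}Y'_{(0,1)}$.
  \end{itemize}

  Now let $\cM_k$ be the monoid built in the same way from the pair $(P_{k+1},P_{k+2})$.
  For this pair the inclusion just proved reads $F_{P_k}(\cM_k)\subset\cM_{k-1}$.
  Since $X,Y\in\cM_m$, it follows that $X_m,Y_m\in\cM_0=\cM$.
\end{proof}

Theorem~\ref{th:mutation} also yields the explicit formula of \cite{rupel}.
Define $\bfa_0=(0,-1)$, $\bfa_1=(1,0)$, and $\bfa_{m+1}=d_{m+1}\bfa_m-\bfa_{m-1}$ for $m\ge1$.

\begin{corollary}
  If $d_1d_2\ge4$, then $Y_m=Y_{\bfa_m}$ for all $m\ge1$.
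\end{corollary}
\begin{proof}
  The identity $\bfa_m^*=\bfa'_{m+1}$ holds for $m=0,1$, and hence for all $m$ by linearity.
  We prove the corollary by induction on $m$, for all pairs $(P_1,P_2)$ at once, together with the assertion that $\bfa_m=(a_1,a_2)$ satisfies
  \[a_1\ge1,\qquad 0\le2a_2\le d_1a_1,\qquad q(\bfa_m)\ge0.\]
  The case $m=1$ is immediate.
  Given the case $m$, Theorem~\ref{th:mutation} shows that $Y'_{m+1}=F_{P_0}(Y_m)=Y'_{\bfa'_{m+1}}$.
  The primed inequalities hold for $\bfa'_{m+1}=(d_1a_1-a_2,a_1)$, because $d_2(d_1a_1-a_2)\ge d_1d_2a_1/2\ge2a_1$ and $q'(\bfa_m^*)=q(\bfa_m)$.
  Every pair of polynomials under consideration is the primed pair of another, so the case $m+1$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{berenstein-retakh}
A.~Berenstein and V.~Retakh, \emph{A short proof of Kontsevich's cluster conjecture}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 119--122.

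\bibitem{blrs}
J.~Berstel, A.~Lauve, C.~Reutenauer, and F.~Saliola, \emph{Combinatorics on Words: Christoffel Words and Repetitions in Words}, CRM Monograph Series \textbf{27}, Amer. Math. Soc., 2009.

\bibitem{burcroff}
A.~Burcroff, \emph{On Dyck path expansion formulas for rank 2 cluster variables}, arXiv:2211.15569.

\bibitem{burcroff-lee-mou}
A.~Burcroff, K.~Lee, and L.~Mou, \emph{Positivity of generalized cluster scattering diagrams}, arXiv:2503.03719.

\bibitem{difrancesco-kedem}
P.~Di Francesco and R.~Kedem, \emph{Discrete non-commutative integrability: proof of a conjecture by M.~Kontsevich}, Int. Math. Res. Not. (2010), 4042--4063.

\bibitem{kontsevich}
M.~Kontsevich, \emph{Noncommutative identities}, arXiv:1109.2469.

\bibitem{lee-li-zelevinsky}
K.~Lee, L.~Li, and A.~Zelevinsky, \emph{Greedy elements in rank 2 cluster algebras}, Selecta Math. (N.S.) \textbf{20} (2014), 57--82.

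\bibitem{lee-schiffler}
K.~Lee and R.~Schiffler, \emph{Proof of a positivity conjecture of M.~Kontsevich on non-commutative cluster variables}, Compos. Math. \textbf{148} (2012), 1821--1832.

\bibitem{rupel-binomial}
D.~Rupel, \emph{Proof of the Kontsevich non-commutative cluster positivity conjecture}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 929--932.

\bibitem{rupel-greedy}
D.~Rupel, \emph{Greedy bases in rank 2 generalized cluster algebras}, arXiv:1309.2567.

\bibitem{rupel}
D.~Rupel, \emph{Rank two non-commutative Laurent phenomenon and pseudo-positivity}, Algebr. Comb. \textbf{2} (2019), 1239--1273; arXiv:1707.02696.

\bibitem{usnich}
A.~Usnich, \emph{Non-commutative Laurent phenomenon for two variables}, arXiv:1006.1211.

\end{thebibliography}
\end{document}
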